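\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
  \noindent\textbf{Keywords:}\enspace\ignorespaces#1}

\begin{document}

\mainmatter
\title{The Worst-Case Complexity of the $\Theta$-Guarded Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Worst-Case Complexity of the $\Theta$-Guarded Region}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be a set of $n$ points (\emph{guards}) in the plane and let
$0<\Theta<\pi$. The \emph{$\Theta$-guarded region} consists of all points $p$
such that each open cone of angle $\Theta$ with apex $p$ contains a guard.

We prove that this region has complexity $O(n/\Theta^2)$, with an absolute
constant. In particular the complexity is linear for every fixed angle.
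The bound is tight in both parameters: for every fixed $\varepsilon>0$ it is
attained whenever $n\ge(2\pi+\varepsilon)/\Theta$, while the region is empty
for $n\le 2\pi/\Theta$. Taken over all angles, the worst case is therefore
cubic in $n$. Matijevi\'c and Osbild had shown the upper bounds
$O(n^2/\Theta^2)$ in general and $O(n^{1+\varepsilon})$ for fixed angles, and
a quadratic lower bound. We also compute the region in
$O((n/\Theta^2)\log n)$ time.
\keywords{$\Theta$-guarded region, $\alpha$-embracing contour,
unoriented $\Theta$-maxima, union complexity.}
\end{abstract}

\section{Introduction}\label{s:intro}
In many guarding problems it is enough that a point is seen by one guard.
A stronger demand is that the guards surround the point, so that nobody can
approach it through a wide unwatched sector. In this paper we determine how
complicated the set of surrounded points can be.

We use the model of Matijevi\'c and Osbild~\cite{MO}. Let $G\subset\R^2$ be a
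set of $n$ \emph{guards}. A \emph{$\Theta$-cone} is an open cone of angle
$\Theta$, and it is \emph{empty} if it is disjoint from $G$. The
\emph{$\Theta$-guarded region} $\Reg$, or \emph{$\Theta$-region}, is the set of
points that are not the apex of an empty $\Theta$-cone. For $\Theta=\pi$ this
is the interior of the convex hull. A \emph{vertex} of a planar set is a
boundary point near which the boundary is not a piece of a single circle or
line. The vertices cut the boundary into \emph{edges}, and the
\emph{complexity} is the number of vertices and edges.

\subsection{Previous Work}
Avis et al.~\cite{avis} studied the guards that lie outside $\Reg$, under the
name \emph{unoriented $\Theta$-maxima}. The region itself was investigated by
Abellanas et al.~\cite{ACM} and by Matijevi\'c and Osbild~\cite{MO}. The latter
settle the case $\Theta\ge\pi$ and observe that $\Reg$ is empty for
$n\le2\pi/\Theta$. For $\Theta<\pi$ they cover $\partial\Reg$ by $O(n/\Theta)$
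circular arcs, which bounds the complexity by $O(n^2/\Theta^2)$. They improve
this to $O(n)$ for $\Theta\ge\frac\pi2$ and to $O(n^{1+\varepsilon})$ for fixed
$\Theta$. Their lower bound is $\Omega(n^2)$, for angles of order $\frac1n$.
Their algorithm takes $O(n^{3/2+\varepsilon}/\Theta+\mu\log n)$ time, where
$\mu$ is the complexity of the arrangement of the arcs.

The bound for fixed $\Theta$ comes from a reduction to a union of fat objects.
Combined with the later theorem of Aronov et al.~\cite{ABES}, this reduction
gives $n\,2^{O(\log^*n)}$. For straight objects more is known. A union of $N$
wedges with angles bounded from below has complexity $O(N)$~\cite{MPSSW}, and
$N$ triangles with angles at least $\delta$ form
$O(\frac N\delta\log\frac2\delta)$ holes~\cite{PT}. These results do not apply
directly here, since the empty cones form a continuous family whose union has
curved edges.

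\subsection*{Our contribution}
Throughout, $0<\Theta<\pi$, and the constants in asymptotic bounds depend
neither on $n$ nor on $\Theta$. The guards need not be in general position.

In Section~\ref{s:boundary} we write the complement of $\Reg$ as a union of
$O(1/\Theta)$ monotone regions of linear size. In Section~\ref{s:upper} we
prove that $\Reg$ has complexity $O(n/\Theta^2)$ (Theorem~\ref{t:upper}). In
Section~\ref{s:lower} we give the matching lower bound for all
$n\ge(2\pi+\varepsilon)/\Theta$, where $\varepsilon>0$ is fixed
(Theorem~\ref{t:lower}). Thus the complexity can exceed the number of defining
arcs by a factor of order $1/\Theta$, and the maximum over all angles, which
was known to lie between $n^2$ and $n^4$, is of order $n^3$. In
Section~\ref{s:algorithm} we compute $\Reg$ in $O((n/\Theta^2)\log n)$ time
(Theorem~\ref{t:algorithm}).

\paragraph{Remark:}
A linear bound for fixed $\Theta$ was stated in~\cite{ACM}, but the appendix
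of~\cite{MO} exhibits gaps in its proof. Theorem~\ref{t:upper} shows, by a
different argument, that the statement is true.

\section{The Boundary of the $\Theta$-Region}\label{s:boundary}
We group the empty cones by direction. Let $k$ be the smallest even integer
with $k\ge4\pi/\Theta$. For $j=1,\dots,k$ let $K_j$ be the closed cone of all
vectors within angle $\pi/k$ of the direction $\theta_j=2\pi j/k$, its
\emph{axis}. A $\Theta$-cone with apex $p$ is \emph{of class $j$} if its closure
contains $p+K_j$. Let $V_j$ be the set of apexes of empty cones of class $j$.
Each $\Theta$-cone has at least one class, so
\[
  \Reg=\R^2\setminus(V_1\cup\dots\cup V_k).
\]
The set $V_j$ is closed and satisfies $V_j+K_j\subseteq V_j$. Let $\xi_j$ be a
non-zero linear form that vanishes on the axis of $K_j$. If the axis is drawn
upward, then $\partial V_j$ is the graph of a Lipschitz function of $\xi_j$, and
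$V_j$ is the set on and above this graph.

By an \emph{arc} we mean a circular arc, a segment, or a ray. The count of arc
end points in the next proof adapts that of \cite[Theorem~1]{MO}.

\begin{lemma}\label{l:arcs}
The curve $\partial V_j$ can be cut into $O(n)$ arcs, two of them unbounded,
such that each of $\xi_1,\dots,\xi_k$ is strictly monotone on each arc. Near an
inner point of an arc, $V_j$ coincides with a disk or a half-plane.
\end{lemma}
\begin{proof}
Draw the axis upward. Call an empty cone \emph{tight} if each of its rays
contains a guard other than the apex. Let $\Gamma_j$ be the set of apexes of
tight $\Theta$-cones of class $j$. Let $S_j\supseteq V_j$ be the set of points
$p$ with no guard in the interior of $p+K_j$. Its boundary is a staircase of at
most $2n$ segments and rays. We claim that
\begin{equation}\label{e:staircase}
  \Gamma_j\subseteq\partial V_j\subseteq\Gamma_j\cup\partial S_j .
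\end{equation}
An interior point $p$ of $V_j$ lies inside an empty cone of class $j$ whose
apex is slightly below $p$. Translated to $p$, this cone has no guard in its
closure, and so no cone of class $j$ at $p$ is tight. For the second inclusion
let $p\in V_j\setminus(\Gamma_j\cup\partial S_j)$. Then $p+K_j$ contains no
guard, and the largest empty cone around it is wider than $\Theta$. So some
cone of class $j$ at $p$ has no guard in its closure. Its small translates are
empty, and $p$ is interior to $V_j$.

An \emph{event} is a guard, or the apex of a tight cone of class $j$ with a ray
that contains two guards besides the apex or has the direction of a ray of
$K_j$. There are at most $5n$ events. Indeed, let the ray in question be the
left one, and let $g$ be the first guard on it. If it contains a second guard,
translate the cone to $g$. We see that the ray has the direction of the first
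guard that is met when turning counterclockwise around $g$ from the axis. In
both cases, therefore, $g$ determines the directed line of the ray. This line
determines the tight cone: of two different cones with their left rays on it,
one has its right ray inside the other. So each guard accounts for itself and
for at most two events on either side.

If $p\in\Gamma_j$ is not an event, its tight cone has exactly one guard on each
ray. Move $p$ along the circle through $p$ and these two guards. By the
inscribed angle theorem the cone stays a tight $\Theta$-cone of class $j$ until
$p$ reaches an event. Since $\Gamma_j$ lies on a graph, it consists of $O(n)$
such arcs and points. By~(\ref{e:staircase}) the rest of $\partial V_j$ follows
the staircase. Along a circular arc the axis points into the disk, so $V_j$
lies on the side of the disk.

Along one arc the cone turns by less than $\Theta$, and hence the tangent turns
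by less than $2\Theta$. Thus the tangent is parallel to an axis at only $O(1)$
points, and we cut the arc there. The straight pieces are parallel to no axis,
because $k$ is even. \qed
\end{proof}

The \emph{slab} of an arc $a$ of class $j$ is $\xi_j^{-1}(\xi_j(a))$. The slabs
of one class have disjoint interiors. Two intersecting arcs of different
classes form a \emph{clean} pair if both are bounded and neither has an end
point in the slab of the other.

\begin{lemma}\label{l:clean}
For any two classes, all but $O(n)$ intersecting pairs of arcs are clean. The
arcs of a clean pair traverse each other's slabs and meet in exactly one point,
where they cross. Classes with opposite axes have no clean pairs.
\end{lemma}
\begin{proof}
An end point lies in at most two slabs of the other class, and there are only
four unbounded arcs. This gives the first claim. For opposite axes the slabs
are parallel, so if they meet, one contains an end point of the other arc.

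Let $a,b$ be a clean pair of classes $i,j$. By monotonicity each arc traverses
the slab of the other. In the coordinates $(\xi_i,\xi_j)$ both are graphs over
the interval $\xi_i(a)$, and their difference has opposite signs at its two
ends. So they cross an odd number of times. They are not on a common circle or
line, since then one would contain an end point of the other. Hence they have
at most two common points, and if they had two, both would be crossings. \qed
\end{proof}

\section{Upper Bound on the Worst-Case Complexity}\label{s:upper}
We first treat subfamilies of the $V_j$ whose axes all point upward. We count
the places where a new gap of their union opens, and then show that these
places pay for the whole boundary. At the end we cover all pairs of classes by
such subfamilies.

The sets $V_j$ are in \emph{general position} if arcs of different classes meet
only in transversal crossings at inner points and no three arcs share a point.
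We achieve this by translating the sets independently. Translations, affine
maps, and cutting each arc into $O(1)$ parts do not affect the conclusions of
Lemmas~\ref{l:arcs} and~\ref{l:clean}.

\begin{lemma}\label{l:generic}
Let $U$ be the union of $\ell$ of the sets $V_j$. They have translates in
general position, with union $U'$, such that $U$ has complexity
$O(n\ell^2+\chi)$, where $\chi$ is the number of crossings on $\partial U'$.
\end{lemma}
\begin{proof}
Let $e_j$ be the unit vector on the axis of $K_j$. Translate $V_j$ by a generic
vector $-\delta(e_j+o(1))$, for a sequence $\delta\to0$. This enlarges $V_j$.
Let $p$ be a vertex of $U$ that is not an arc end point, and let $D$ be a small
disk around $p$. We claim that eventually $D$ contains a crossing on
$\partial U'$.

Suppose not. As $\partial U'$ comes arbitrarily close to $p$, there is an arc
$a$ through $p$ whose translate, along a subsequence, lies on $\partial U'$
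throughout $D$. In the limit, $a\cap D$ avoids the interiors of all $\ell$ sets.
So every other arc through $p$ is tangent to $a$. Its set cannot lie on the side
opposite to the set of $a$, for it would contain in its interior the copy of $p$
on the translate of $a$. So near $p$ the sets are nested disks or half-planes,
and $p$ is not a vertex. This proves the claim.

At most four edges end at such a vertex, since $U$ is locally a union of disks
and half-planes with $p$ on their boundaries. At most $2\ell$ edges end at each
of the $O(n\ell)$ arc end points, and an edge without any vertex contains an arc
end point. \qed
\end{proof}

\begin{definition}
A subfamily of the $V_j$ in general position is an \emph{upward family of range
$m$} if, in suitable affine coordinates $(x,y)$:
\begin{enumerate}
\item the axis of class $j$ has direction $(c_j,1)$, where the numbers $c_j$ lie
in an interval of length $m$ and differ pairwise by at least $1$;
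\item $K_j$ contains the cone $|x-c_jy|\le y$;
\item all arcs are strictly $y$-monotone (after $O(1)$ further cuts per arc that
keep general position).
\end{enumerate}
\end{definition}

For such a family we write $U$ for the union and take $\xi_j=x-c_jy$. We call
$y$ the \emph{height} and $dx/dy$ the \emph{slope}. An arc of class $j$ is
either a \emph{right arc}, with slope at least $c_j+1$ and $V_j$ on its left, or
a \emph{left arc}, with slope at most $c_j-1$ and $V_j$ on its right. A crossing
on $\partial U$ of a right arc $a$ and a left arc $b$ is an \emph{opening} if
$a$ is to the left of $b$ just above it, and a \emph{closing} otherwise.

\subsection{Counting the Openings}\label{s:openings}
If a right arc of class $i$ and a left arc of class $j$ form an opening, then
$c_j-c_i\ge2$. Fix $\mu\ge1$ and an interval of length $3\mu$. Until
Lemma~\ref{l:openings} we consider only the classes whose $c_j$ lie in this
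interval, and only the openings of clean pairs with $c_j-c_i\ge\mu$.

Shear and scale so that the interval becomes $[-\frac12,\frac12]$, and put
$\eta=\frac1{3\mu}$. Now $\frac13\le c_j-c_i\le1$, right arcs have slope at
least $c_i+\eta$, and left arcs have slope at most $c_j-\eta$. There are
$O(1/\eta)$ classes and $N=O(n/\eta)$ arcs. We aim at a bound of $O(N/\eta)$
openings.

For an opening $p$ we use the following notation. Its right arc is $a$, of class
$i$, and its left arc is $b$, of class $j$. Their lower end points are $u$ and
$v$, and
\[
 s=y_p-y_u,\quad t=y_p-y_v,\quad A=\xi_i(p)-\xi_i(u),\quad B=\xi_j(v)-\xi_j(p).
\]

\begin{lemma}\label{l:cover}
The slopes of $a$ and $b$ lie in $[c_i,c_j]$, and $\eta s\le A\le t$ and
$\eta t\le B\le s$. Moreover:
\begin{enumerate}
\item[(i)] No point of $a$ with height in $(y_p-B,y_p)$, and no point of $b$ with
height in $(y_p-A,y_p)$, lies on $\partial U$.
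\item[(ii)] If $0<\sigma\le\tau$, an axis-parallel rectangle of height
$\eta\sigma/3$ and width $\eta\tau/3$ contains at most one opening with
$s\ge\sigma$ and $t\ge\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the coordinates $X=\xi_i-\xi_i(p)$ and $Y=\xi_j(p)-\xi_j$, so that
\begin{equation}\label{e:XY}
  X+Y=(c_j-c_i)(y-y_p).
\end{equation}
At $p$ both slopes lie strictly between $c_i$ and $c_j$. By
Lemma~\ref{l:arcs}, $X$ and $Y$ therefore increase with the height all along $a$
and $b$. By~(\ref{e:XY}) they do so at rate at most $1$. The rate of $X$ along
$a$ and of $Y$ along $b$ is at least $\eta$. We have $X(u)=-A$ and $Y(v)=-B$,
and since the pair is clean, $Y(u)<-B$ and $X(v)<-A$. The inequalities follow.

We claim that the interior of $U$ contains the set
\[
 H(p)=\{-A<X<0,\ Y>-B\}\ \cup\ \{-B<Y<0,\ X>-A\}.
\]
Increasing $Y$ from a point of $a$ leads into the interior of $V_i$, and
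increasing $X$ from a point of $b$ leads into the interior of $V_j$. At $X=-A$
the arc $a$ has smaller $Y$ than $b$. This persists for $-A\le X<0$, because the
arcs meet only at $p$. So a point of the first part of $H(p)$ either has larger
$Y$ than $a$ at the same $X$, or has larger $X$ than $b$ at the same $Y$. The
remaining points of $H(p)$ have $X\ge0$ and satisfy the latter condition. This
proves the claim, and (i) follows.

For (ii) suppose that $p$ and $p'=p+(\Delta x,\Delta y)$ are two such openings.
If $|\Delta x|>|\Delta y|$, name them so that $\Delta x>0$. Then $X(p')>0$ and
$0<-Y(p')\le\eta\tau/2<B$. Otherwise name them so that $\Delta y<0$. Then
$|X(p')|$ and $|Y(p')|$ are at most $\eta\sigma/2<\min\{A,B\}$, and
$X(p')+Y(p')<0$. In both cases $p'\in H(p)$, a contradiction. \qed
\end{proof}

Call an opening \emph{thin} if $A+B\le\frac18\min\{s,t\}$. In this case both
arcs arrive at $p$ roughly along their axes.

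\begin{lemma}\label{l:thin}
All but $O(N/\eta)$ openings are thin.
\end{lemma}
\begin{proof}
For each arc and each other class, discard the lowest opening that the arc forms
with this class. These are $O(N/\eta)$ openings. Let $p$ be a remaining one, and
write $|a|$ for the vertical extent of $a$. The arc $a$ forms a lower opening
with an arc $b'\ne b$ of class $j$. The slab of $a$ has $\xi_i$-width at least
$\eta|a|$ and is traversed by $b'$, so $|b'|\ge\eta|a|$. The slab of $b'$ then
has $\xi_j$-width at least $\eta^2|a|$, and $a$ traverses it before reaching $p$.
Hence $\eta^2|a|\le s\le|a|$.

Put $\lambda=\sqrt\eta/10$. By Lemma~\ref{l:cover}(i) a fixed arc $a$ carries
$O(1/\lambda)$ openings with $B\ge\lambda s$ and $s$ in a given interval
$[\sigma,2\sigma)$. Only $O(\log\frac2\eta)$ such intervals are needed. So
$O(N\eta^{-1/2}\log\frac2\eta)=O(N/\eta)$ openings have $B\ge\lambda s$, and the
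same holds for $A\ge\lambda t$. All others satisfy $\eta t\le B<\lambda s$, and
thus $A<\lambda t<\lambda^2s/\eta=s/100$ and $B<s/10$. So $A+B\le s/8$, and
symmetrically $A+B\le t/8$. \qed
\end{proof}

To count the thin openings we group the arc end points into clusters of about
$1/\eta$ points and charge $O(1/\eta^2)$ openings to each cluster. The tool is a
hierarchy of nets, familiar from well-separated pair
decompositions~\cite{CK,HM}.

\begin{lemma}\label{l:count}
There are $O(N/\eta)$ thin openings.
\end{lemma}
\begin{proof}
By reflection it suffices to count those with $s\le t$. Distances are taken in
the maximum norm, so $\|p-u\|=s$ and $\|p-v\|=t$. From~(\ref{e:XY}) we get
\[
 \xi_j(u)-\xi_j(v)=(c_j-c_i)s-A-B,\qquad \xi_i(u)-\xi_i(v)=(c_j-c_i)t-A-B.
\]
Thinness and the bounds on the slopes now give
\begin{equation}\label{e:thin}
 s/5\le\xi_j(u)-\xi_j(v)\le s,\qquad t/10\le\|u-v\|\le t .
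\end{equation}

{\bf (Clusters.)}
The \emph{sites} are the lower end points of the bounded arcs, one for each arc.
A pair of sites yields at most one of our openings. Let $M=\lceil1/\eta\rceil$.
We may assume that there are at least $M$ sites, as otherwise the bound is
immediate. For a site $z$ let $r(z)$ be the radius of the smallest closed ball
around $z$ with at least $M$ sites. Scan the sites by increasing $r$, and keep a
site if its ball is disjoint from the balls kept so far. The set $P$ of kept
sites has size at most $N/M$, and each site $z$ has a point $\bar z\in P$ with
$\|z-\bar z\|\le2r(z)$.

Put $P_h=P$ for all sufficiently small integers $h$. For larger $h$ let $P_h$ be
a maximal subset of $P_{h-1}$ with pairwise distances at least $2^h$. Every point
of $P$ is at distance less than $2\cdot2^h$ from $P_h$. Call $(w,h)$
\emph{crowded} if $w\in P_h$ and another point of $P_h$ is at distance less than
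$8\cdot2^h$ from $w$. One of these two points is then in $P_h\setminus P_{h+3}$,
and by packing it is that close to only $O(1)$ points of $P_h$. So the number of
crowded pairs is $O(\sum_h|P_h\setminus P_{h+3}|)=O(N\eta)$.

If $w\in P_h$ and $(w,h)$ is not crowded, then $w\in P_{h+1}$ by maximality.
Moreover, every $z\in P$ satisfies
\begin{equation}\label{e:isolated}
  \|z-w\|\le6\cdot2^h\quad\Longrightarrow\quad\|z-w\|<2\cdot2^h,
\end{equation}
because the point of $P_h$ nearest to $z$ must be $w$. We put $C=160$ and
distinguish three cases.

{\bf (Case 1: $s\le Cr(u)$.)}
Fix $a$. If $t<r(u)$, then $\|u-v\|<r(u)$, which leaves fewer than $M$ choices
for $b$. The openings with $t\ge r(u)$ are at least $\eta r(u)$ apart in height
by Lemma~\ref{l:cover}(i), so there are $O(1/\eta)$ of them. This case
contributes $O(N/\eta)$.

\smallskip
From now on $s>Cr(u)$. Define $h$ by $2^h\le s/C<2^{h+1}$ and let $w$ be a point
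of $P_h$ nearest to $\bar u$. Then $\|u-w\|\le4s/C$. Let $h^*\ge h$ be the least
integer such that $(w,h^*)$ is crowded, and put $T=2^{h^*}$. If there is none,
put $T=\infty$.

{\bf (Case 2: $t\ge T/2$.)}
We charge $p$ to $(w,h^*)$. Note that $\eta T/2\le\eta t\le s<2CT$. The openings
charged to this pair with $s\in[\sigma,2\sigma)$ lie within distance $3\sigma$
of $w$. By Lemma~\ref{l:cover}(ii) with $\tau=\max\{\sigma,T/2\}$ their number is
\[
 O\Bigl(\frac1\eta\Bigl(1+\frac{\sigma}{\eta T}\Bigr)\Bigr)
 =O\Bigl(\frac{\sigma}{\eta^2T}\Bigr).
\]
The sum over the powers of two $\sigma<2CT$ is $O(1/\eta^2)$. As there are
$O(N\eta)$ crowded pairs, this case contributes $O(N/\eta)$.

{\bf (Case 3: $t<T/2$.)}
Here $h^*>h$. We apply~(\ref{e:isolated}) at the levels $h^*-1,\dots,h$, starting
from any sufficiently high level if $T=\infty$. For $z\in P$ this gives
\begin{equation}\label{e:gap}
  \|z-w\|\le6t\quad\Longrightarrow\quad\|z-w\|\le2s/C .
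\end{equation}
If $r(v)\le t/C$, then (\ref{e:gap}) applies to $\bar v$ and yields
$\|u-v\|\le8t/C=t/20$, contradicting~(\ref{e:thin}). So $t<Cr(v)$.

Fix $b$. As in Case~1, fewer than $M$ openings on $b$ have $t<r(v)$. The others
fall into $O(1)$ groups in each of which $t$ varies by a factor of at most two.
Let $p$ have the smallest $s$ in its group, and let $p'$, with data $u',s',t'$,
be any member of the group. Then $\|u-u'\|\le t+t'\le3t$, so (\ref{e:gap})
applies to $\bar u'$. Hence
\[
  \|u-u'\|\le4s/C+2s/C+2s'/C\le s'/20 .
\]
Both openings have the same $v$ and $j$. So (\ref{e:thin}) gives
$s'/5\le s+2\|u-u'\|\le s+s'/10$, that is, $s'\le10s$. The whole group thus lies
within distance $O(s)$ of $u$. By Lemma~\ref{l:cover}(i) its members are at least
$\eta s$ apart in height, so it has size $O(1/\eta)$. This case too contributes
$O(N/\eta)$. \qed
\end{proof}

\begin{lemma}\label{l:openings}
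An upward family of range $m\ge1$ has $O(nm^2)$ openings and closings.
\end{lemma}
\begin{proof}
Pairs that are not clean have $O(nm^2)$ crossings by Lemma~\ref{l:clean}. For
each power of two $\mu$ with $1\le\mu\le m$, the pairs of classes with
$\mu\le c_j-c_i<2\mu$ are covered by $O(m/\mu)$ intervals of length $3\mu$. By
Lemmas~\ref{l:thin} and~\ref{l:count} each interval contributes $O(n\mu^2)$
openings. The sum is $O(nm^2)$.

Now sweep a horizontal line upward. It always meets $U$ in $O(nm)$ intervals.
Their number grows by one at an opening, drops by one at a closing, and changes
by at most one at an arc end point. It does not change elsewhere. So there are
$O(nm^2)$ closings. \qed
\end{proof}

\subsection{From Openings to the Whole Boundary}
The next step is in the spirit of the combination lemma for
segments~\cite{EGS}. Clean pairs take over the role of straightness.

\begin{lemma}\label{l:upward}
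For an upward family of range $m\ge1$ there are $O(nm^2)$ crossings on
$\partial U$.
\end{lemma}
\begin{proof}
Arc end points and crossings cut $\partial U$ into \emph{pieces}. Let $E(U)$ be
their number. Halve the interval of the $c_j$, call the classes in the two halves
red and blue, and let $U_1$ and $U_2$ be their unions. We prove
\begin{equation}\label{e:recursion}
  E(U)\le E(U_1)+E(U_2)+O(nm^2).
\end{equation}
A family of range less than $1$ has at most one member, so (\ref{e:recursion})
implies the lemma.

Let $Z$ consist of all arc end points, all crossings of pairs that are not clean,
and all openings and closings of $U$. Then $|Z|=O(nm^2)$. Each piece of
$\partial U$ lies on a piece $e$ of $\partial U_1$ or $\partial U_2$. Consecutive
pieces of $\partial U$ on $e$ are separated by a \emph{hidden part} of $e$, which
runs through the interior of $U$. It suffices to show that there are $O(|Z|)$
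hidden parts.

By symmetry let $e$ be red and on a right arc, written as $x=e(y)$. Consider a
hidden part from $p_1$ at height $y_1$ to $p_2$ at height $y_2>y_1$. We find a
point $z\in Z$ with height in $[y_1,y_2]$ that lies on $e$ or is joined to $e$ by
an open horizontal segment that meets no red arc. Each $z$ can serve only $O(1)$
hidden parts in this way.

If $p_1\in Z$ we are done. Otherwise $p_1$ is a clean crossing with a blue right
arc $f$, which is to the right of $e$ above $p_1$. Walk upward along $\partial U$
from $p_1$ until a point of $Z$ is reached, if ever. The walk uses only right
arcs and forms a curve $x=\omega(y)$. The complement of $U$ lies immediately to
its right, so no arc crosses it. Also $\omega(y)>e(y)$ for $y_1<y<y_2$, as long
as the walk lasts. Let $I(y)$ be the closed horizontal segment from $e$ to
$\omega$ at height $y$.

Suppose that no $I(y)$ with $y\le y_2$ meets $Z$. Then neither the walk nor $f$
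ends up to height $y_2$. Since $f$ does not meet $e$ again,
$e(y_2)<f(y_2)\le\omega(y_2)$. Just above $p_2$ the piece $e$ is on $\partial U$.
So the region between $e$ and $\omega$ contains points outside $U$ arbitrarily
close to $p_2$. Let $z_0$ be a lowest point in the closure of the part of this
region outside $U$. It is not $p_1$, near which the region is covered by the set
of $f$. Near any of its points outside $Z$, the boundary $\partial U$ is a
$y$-monotone curve, and the complement of $U$ continues downward along it. Hence
$z_0\in Z$, a contradiction.

So let $y^*\le y_2$ be the first height at which $I(y^*)$ meets $Z$, and let $z$
be the leftmost point of $Z$ on it. Suppose that a red arc meets $I(y^*)$
strictly between $e$ and $z$, and follow this arc downward. It cannot cross
$\omega$, and it cannot end, by the choice of $z$. So it meets $e$, at the latest
in $p_1$. This is impossible, since $e$ is a piece of $\partial U_1$. Thus $z$ is
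as required. \qed
\end{proof}

It remains to combine all directions.

\begin{theorem}\label{t:upper}
For every set of $n$ guards and every $0<\Theta<\pi$, the $\Theta$-region has
complexity $O(n/\Theta^2)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:generic} we may assume general position and count the crossings
on the boundary of $V_1\cup\dots\cup V_k$. Opposite classes contribute $O(nk)$ by
Lemma~\ref{l:clean}. Any other such crossing lies on the boundary of the union of
every subfamily that contains its two classes.

For each power of two $\rho$ with $\frac1{2k}<\rho\le\frac12$ choose $O(1/\rho)$
generic directions $\psi$ such that every direction is within angle $\rho$ of one
of them. Let
\[
  F(\psi,\rho)=\{V_j:\ \rho\le\sin(\theta_j-\psi)\le5\rho\}.
\]
Two classes $i,j$ that are not opposite lie in a common $F(\psi,\rho)$. Indeed,
one of the directions $\psi_0$ perpendicular to the bisector of their axes has
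$\sin(\theta_i-\psi_0)=\sin(\theta_j-\psi_0)\ge\sin\frac\pi k\ge\frac2k$. Take
$\rho$ such that this value lies in $[2\rho,4\rho)$, and $\psi$ within $\rho$ of
$\psi_0$.

Draw $\psi$ horizontally and cut the arcs at their horizontal tangents. The axes
in $F(\psi,\rho)$ have slopes $\cot(\theta_j-\psi)\in[-1/\rho,1/\rho]$. Every
direction $\theta$ within $\frac1{4k}$ of $\theta_j$ belongs to $K_j$ and has
$0<\sin(\theta-\psi)\le6\rho$. So $K_j$ contains all slopes within
$\kappa=1/(144k\rho^2)$ of the slope of its axis. The cones $K_j$ have disjoint
interiors, so the slopes of the axes are at least $2\kappa$ apart. Dividing $x$
by $\kappa$, we see that $F(\psi,\rho)$ is an upward family of range $288k\rho$.
By Lemma~\ref{l:upward} the total number of crossings is
\[
  O(nk)+\sum_\rho O(1/\rho)\cdot O(nk^2\rho^2)=O(nk^2),
\]
and $k=O(1/\Theta)$. \qed
\end{proof}

\section{Lower Bound on the Worst-Case Complexity}\label{s:lower}
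As in~\cite{MO}, we let thin empty cones cut the region into a grid, and we block
all unwanted cones by distant guards. The new point is that the same guards can
produce many grids. Equally spaced guards on a circular arc are seen at equal
angles from every point on the rest of the circle. In the \emph{first step} we
use this to build $q$ grids of about $q^2$ cells each from $O(q)$ guards, allowing
only $2q$ cone directions. In the \emph{second step} we exclude the other
directions.

Let $q\ge2$ and $\nu\ge1$ be integers with $q\Theta\le\frac1{20}$. We write
$W_\varphi$ for the open cone of directions between $\varphi$ and
$\varphi+\Theta$.

\subsection{First step: Many grids on one circle.}
On the unit circle place a guard $g_h$ at polar angle $\frac\pi2+2h\Theta$ for
$h=-3q,\dots,2q$. Let $z(\psi)$ be the point of the circle at polar angle
$-\frac\pi2+2\psi$. For $|\psi|\le\frac1{10}$ the direction from $z(\psi)$ to
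$g_h$ is
\begin{equation}\label{e:direction}
  \frac\pi2+\psi+h\Theta .
\end{equation}
Take $\nu$ copies of this configuration, translated horizontally by multiples of
$10$, and let $G_0$ be the set of their $\nu(5q+1)$ guards. For a small $\tau>0$
the \emph{allowed} directions are
\[
 \varphi_d=\frac\pi2+d\Theta+\tau\,\mathrm{sign}(d),\qquad
 d=\pm2,\pm4,\dots,\pm2q .
\]

Fix a copy and $i\in\{1,\dots,q\}$, and put $z^\pm=z(i\Theta\pm\tau)$. Let $C_d$
be the closure of $z^{\mathrm{sign}(d)}+W_{\varphi_d}$. By~(\ref{e:direction})
its rays pass through $g_{d-i}$ and $g_{d-i+1}$. For $\tau=0$ it contains no other
point of $G_0$; the other copies are seen within angle $\frac\pi4$ of the
horizontal and do not interfere. Hence there is a small disk $D$ around
$z(i\Theta)$ with the following property for all small $\tau$ and all $p\in D$.
The cone $p+W_{\varphi_d}$ misses $G_0$ if and only if neither of these two guards
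has passed to the inner side of its ray, and this holds if and only if $p\in C_d$.
We choose these disks pairwise disjoint.

The $q$ cones $C_d$ with $d>0$ share the apex $z^+$, lean to the left, and are
separated by $q-1$ open sectors. Those with $d<0$ form a similar fan at $z^-$ and
lean to the right. The point $z^+$ is to the right of $z^-$. The line through
them is within angle $\frac1{10}$ of the horizontal, while all rays are within
$\frac15$ of the vertical. So each ray of one fan crosses each ray of the other,
and for small $\tau$ all crossings lie in $D$. The sectors of the two fans
therefore intersect in $(q-1)^2$ open quadrilaterals in $D$.

Altogether we have $\nu q(q-1)^2$ disjoint quadrilaterals. At each point inside
one of them, all cones with allowed directions meet $G_0$. At each point of its
boundary, one of them misses $G_0$.

\subsection{Second step: Blocking the other directions.}
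Pick a test point in each quadrilateral. Choose $\gamma>0$ so small that the $2q$
intervals $[\varphi_d-\gamma,\varphi_d+\Theta+\gamma]$ are disjoint, and that
$p+W_\varphi$ meets $G_0$ whenever $p$ is a test point and
$|\varphi-\varphi_d|\le2\gamma$ for some $d$. Mark the ends of these intervals on
the circle of directions. Subdivide the rest of the circle by further marks into
parts shorter than $\Theta$. At most $2\pi/\Theta+4q$ marks are needed, and
additional marks outside the intervals do no harm.

Place a guard in each marked direction, very far from the origin. For all $p$ in
the disks, the cones $p+W_{\varphi_d}$ contain no new guard. So the boundaries of
the quadrilaterals are outside $\Reg$. On the other hand, $p+W_\varphi$ does
contain a new guard unless $|\varphi-\varphi_d|\le2\gamma$ for some $d$. So the
test points are in $\Reg$. We have shown the following.

\begin{lemma}\label{l:components}
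If $n\ge2\pi/\Theta+4q+\nu(5q+1)$, there are $n$ guards whose $\Theta$-region has
at least $\nu q(q-1)^2$ connected components.
\end{lemma}

\begin{theorem}\label{t:lower}
Let $0<\varepsilon\le1$, $0<\Theta<\pi$, and $n\ge(2\pi+\varepsilon)/\Theta$.
There are $n$ guards whose $\Theta$-region has complexity
$\Omega(\varepsilon^3n/\Theta^2)$.
\end{theorem}
\begin{proof}
The excess $n'=n-2\pi/\Theta$ is at least $\varepsilon/\Theta$ and at least
$\varepsilon n/8$. Let $q=\lfloor\varepsilon/(20\Theta)\rfloor\le n'/20$. If
$q\ge2$, Lemma~\ref{l:components} applies with $\nu=\lfloor n'/(10q)\rfloor$ and
gives $\Omega(n'q^2)=\Omega(\varepsilon^3n/\Theta^2)$ components.

If $q<2$, then $\Theta>\varepsilon/40$, and $n$ vertices suffice. Take the corners
of a regular $n$-gon. Its center lies in $\Reg$, since $2\pi/n<\Theta$, and
$\Reg$ is bounded. A point of $\partial\Reg$ farthest from the center is a vertex,
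because along an edge $\Reg$ is locally the outside of a disk or half-plane.
Rotational symmetry gives $n$ vertices. \qed
\end{proof}

In particular, for $\Theta=7/n$ the region can have $\Omega(n^3)$ components. By
Theorem~\ref{t:upper} no angle gives a higher order, since a non-empty region
requires $1/\Theta<n/(2\pi)$.

\section{Algorithm}\label{s:algorithm}
We work in the real RAM model, with constant-time operations on angles, lines and
circles. We may assume $n>2\pi/\Theta$, so $k=O(n)$. The algorithm constructs the
sets $V_j$ and then merges them.

\begin{lemma}\label{l:oneclass}
Each curve $\partial V_j$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Draw the axis upward and sort the guards by abscissa. The staircase
$\partial S_j$ is found by a scan. By~(\ref{e:staircase}) it remains to find
$\Gamma_j$ in each open vertical strip between consecutive abscissae. We visit
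the strips from left to right and keep in arrays the upper hulls of the guards
$G_L$ to the left and $G_R$ to the right. For $G_L$ this is an incremental hull
scan, and for $G_R$ we undo such a scan made from the right. Both take $O(n)$ time
in total.

Let the left ray of a cone form the angle $\alpha$ with the axis, and the right
ray the angle $\beta=\Theta-\alpha$. With its apex $(x,y)$ in the strip, the cone
is tight if and only if $y=h_L(x,\alpha)=h_R(x,\beta)$, where
\begin{align*}
 h_L(x,\alpha)&=\max_{g\in G_L}\bigl(y_g-(x-x_g)\cot\alpha\bigr),\\
 h_R(x,\beta)&=\max_{g\in G_R}\bigl(y_g-(x_g-x)\cot\beta\bigr).
\end{align*}
Both functions increase strictly with the angle, starting from $-\infty$. So each
$x$ has a unique solution $\alpha\in(0,\Theta)$. It increases with $x$, because
$\cot\alpha+\cot\beta>0$.

We solve the equation on the middle line of the strip by a simultaneous binary
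search on the two hulls, as in bridge finding~\cite{OvL}. Each hull edge gives a
pair of an angle and a height on this line. Let $(\alpha,h)$ and $(\beta,h')$ be
the median pairs of the remaining edges. If $\alpha+\beta\ge\Theta$, the solution
has $y\le\max\{h,h'\}$, and otherwise it has $y\ge\min\{h,h'\}$. Either way one of
the two lists is halved. Once a list is exhausted, its supporting guard is known,
and an ordinary binary search finishes the task. This takes $O(\log n)$ time.

Replace the solution by the nearest $\alpha$ in
$[\frac\pi k,\Theta-\frac\pi k]$ and compute the two supporting lines. If they
meet outside the strip, then by monotonicity $\Gamma_j$ misses the strip.
Otherwise rotate the cone in both senses, advancing the supporting guards along
the hulls, until the apex leaves the strip or $\alpha$ leaves this interval. Each
step takes constant time and yields an arc of $\Gamma_j$. By Lemma~\ref{l:arcs}
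there are $O(n)$ steps over all strips. \qed
\end{proof}

We merge $V_1,\dots,V_k$ along a balanced binary tree. Consider a node with $\ell$
consecutive classes. If $\ell\le k/4$, their axes are within $\frac\pi4$ of a
common direction, so in general position they form an upward family of range
$O(\ell)$. By Lemmas~\ref{l:generic} and~\ref{l:upward} their union has complexity
$O(n\ell^2)$. For $\ell>k/4$ the same bound follows from the proof of
Theorem~\ref{t:upper}, which applies to every subfamily.

A transversal crossing of two edges from the two children is a vertex of the new
union. Tangencies and overlaps come from pairs that are not clean, and there are
$O(n\ell^2)$ of these. So a plane sweep~\cite{BO} performs the merge in
$O(n\ell^2\log n)$ time. The sum over the levels of the tree is geometric, and the
complement of the union at the root is $\Reg$. This proves our last result.

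\begin{theorem}\label{t:algorithm}
For $0<\Theta<\pi$ the $\Theta$-region of $n$ guards can be computed in
$O((n/\Theta^2)\log n)$ time.
\end{theorem}

\section{Conclusion}\label{s:conclusion}
The worst-case complexity of the $\Theta$-region is of order $n/\Theta^2$ as soon
as $n$ exceeds the emptiness threshold $2\pi/\Theta$ by a fixed factor.
Table~\ref{tab:results} compares this with the earlier bounds. We have not
determined the order of the complexity when $n\Theta$ tends to $2\pi$ from above.
It also remains open whether the running time can be lowered to
$O((n/\Theta)\log n+n/\Theta^2)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|@{\ }c@{\ }|@{\ }c@{\ }|@{\ }c@{\ }|}
\hline
angle $\Theta<\pi$ & earlier bounds & order of the worst case\\ \hline
fixed, $\Theta<\frac\pi2$ & $n\,2^{O(\log^*n)}$ \cite{MO,ABES} & $n$\\
$\Theta\ge(2\pi+\varepsilon)/n$, $\varepsilon$ fixed
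  & $O(n^2/\Theta^2)$ \cite{MO} & $n/\Theta^2$\\
maximum over all $\Theta$ & $\Omega(n^2)$, $O(n^4)$ \cite{MO} & $n^3$\\ \hline
\end{tabular}
\medskip
\caption{Complexity of the $\Theta$-region of $n$ guards.}
\label{tab:results}
\end{table}

\end{document}
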